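# Exact mode selection rule and exponentially long lifetime of dynamically induced conformation in chain-like bead-spring models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast spring motion can hold a planar chain of beads in a conformation that the potential energy does not favor. Averaged equations, closed by a hypothesis and evaluated for up to six identical beads, have suggested that the lowest normal mode is the stabilizing one. We prove this rule for any number of beads, and for the exact equations of motion. The lowest mode confines the bending angles near any one-dimensional conformation for a time exponentially long in an inverse power of its amplitude. No other pure mode confines them. This holds for every uniform chain, resonant or not, and for arbitrary masses with almost all spring constants. We also count the unstable directions of every mode, and show that a random mixed mode fails to stabilize the uniform $N$-body chain linearly with a probability of exponential order $2^{-N/2}$ for even $N$ and $(16/27)^{N/2}$ for odd $N$.

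## I. INTRODUCTION

The shape of a vibrating molecule cannot always be read off from its potential energy. The Kapitza pendulum [1] shows that a fast external drive can support an unstable position, and a bead-spring chain obtains a similar support from its own springs. The supported shape is called a dynamically induced conformation (DIC) [2].

Yamaguchi [3] derived averaged equations for the $N$-body chain under the hypothesis that the ratios of the mode energies are constant. For equal masses, identical springs, and $N\le6$, he found that the lowest mode linearly stabilizes each one-dimensional conformation, and that higher modes have more unstable directions. Random mixed modes were stabilizing with a probability near $0.8$ for $N\le5$. A long lifetime was suggested on the basis of the Boltzmann-Jeans conjecture. Later works treat the three-body Lennard-Jones system [4], asymmetric three-body chains [5], and chains in a solvent [6], by formal averaging or simulation.

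Two rigorous theories are relevant. The theory of strong constraining forces [7–9] gives an effective potential, the sum of actions times frequencies. It applies for times of order $1/\epsilon$, where $\epsilon$ is the vibration amplitude, and thus for a bounded number of bending periods. Drivas and Glukhovskiy [10] used it to exhibit mode-dependent stabilization in a two-spring pendulum, and applied it formally to elastic threads. Exponentially long estimates are classical for one fast phase [11] and for constant fast frequencies [12]. A chain, however, has many frequencies. They vary with the conformation, and in the uniform chain they can be exactly resonant.

Three questions therefore remain. What is the selection rule for general $N$ and general parameters? Does the probability $0.8$ persist in long chains? Does the rule hold in the exact dynamics, and for how long? We answer them without the hypothesis of Ref. [3].

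Section II defines the model, and Sec. III expands its Hamiltonian. Section IV solves the linear stability problem. Section V treats the exact dynamics and contains the main statement, Result 5. Section VI is a summary. The longer proofs are in the appendices.

## II. MODEL

### A. Lagrangian

We take $N\ge3$ beads with masses $m_i>0$ and positions $\boldsymbol r_i\in\mathbb R^2$, joined by $n=N-1$ springs of lengths $l_i=\|\boldsymbol r_{i+1}-\boldsymbol r_i\|$. The Lagrangian is

$$
L=\frac12\sum_{i=1}^N m_i\|\dot{\boldsymbol r}_i\|^2-\sum_{i=1}^nV_i(l_i)-\epsilon^2U. \tag{1}
$$

The bending potential $\epsilon^2U$ is invariant under translations and rotations, and has the same order as in Ref. [3].

We remove the center of mass and use $\boldsymbol y=(l_1,\dots,l_n,\phi_1,\dots,\phi_n)$. For $i<n$, $\phi_i$ is the bending angle between springs $i$ and $i+1$. The overall orientation $\phi_n$ is cyclic. The kinetic energy is $\frac12\dot{\boldsymbol y}^{\rm T}\mathbf B\dot{\boldsymbol y}$, and $\mathbf B_{\phi\phi}$ denotes the angular block of the positive definite matrix $\mathbf B(\boldsymbol y)$.

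### B. One-dimensional conformations

A conformation $\boldsymbol\phi_*$ is one-dimensional if $\phi_{i*}\in\{0,\pi\}$ for all $i<n$. We fix one such conformation and denote the deviation of the bending angles by $\boldsymbol\psi\in\mathbb R^{n-1}$.

The chain is called *uniform* if all masses equal $m$ and all spring constants equal $k$. Its natural lengths and anharmonic terms may differ from spring to spring.

## III. THEORY

### A. Assumptions

- *(A1)* Each $V_i$ is real analytic near $l_{i*}>0$, with $V_i(l_{i*})=V_i'(l_{i*})=0$ and $k_i=V_i''(l_{i*})>0$.
- *(A2)* $U$ is real analytic near $(\boldsymbol l_*,\boldsymbol\phi_*)$, and its angular gradient vanishes there.

For pair potentials the gradient vanishes by mirror symmetry. We write $U(\boldsymbol\psi)$ for the restriction to $\boldsymbol l=\boldsymbol l_*$.

### B. Normal modes of the springs

Put $\mathbf K_l={\rm diag}(k_1,\dots,k_n)$ and $\mathbf K=\mathbf K_l\oplus\mathbf O$. The squared frequencies $\lambda_j=\omega_j^2$ are the nonzero eigenvalues of $\mathbf B^{-1}\mathbf K$. Equivalently, they are the eigenvalues of $\mathbf J=\sqrt{\mathbf K_l}\,[\mathbf B^{-1}]_{ll}\sqrt{\mathbf K_l}$.

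The block $[\mathbf B^{-1}]_{ll}$ is Wilson's matrix [13], with entries $\sum_a m_a^{-1}(\partial l_i/\partial\boldsymbol r_a)\cdot(\partial l_{i'}/\partial\boldsymbol r_a)$. Hence $\mathbf J$ is tridiagonal:

$$
J_{ii}=k_i\Big(\frac1{m_i}+\frac1{m_{i+1}}\Big),\qquad J_{i,i+1}=-b_i\cos\phi_i,\qquad b_i=\frac{\sqrt{k_ik_{i+1}}}{m_{i+1}}. \tag{2}
$$

Conjugation by a diagonal matrix of signs replaces $\cos\phi_i$ by $\cos\psi_i$, and we make this replacement. The spectrum is thus the same function of $\boldsymbol\psi$ at all one-dimensional conformations, and it is even in each $\psi_i$.

We use the oscillation theorem for symmetric tridiagonal matrices with negative off-diagonal entries [14]:

- The eigenvalues are simple, $\lambda_1<\dots<\lambda_n$.
- The $j$th eigenvector has exactly $j-1$ sign changes when its zeros are omitted.
- Its end components are nonzero, and each zero component lies between components of opposite signs.

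Let $\omega_{j*}$ and $\boldsymbol q_j=(q_{j,1},\dots,q_{j,n})$ be the frequencies and unit eigenvectors at $\boldsymbol\psi=\boldsymbol0$. Simplicity makes $\omega_j(\boldsymbol\psi)$ analytic, and first-order perturbation theory gives

$$
\lambda_j(\boldsymbol\psi)=\omega_{j*}^2+\sum_{i=1}^{n-1}b_i\,q_{j,i}q_{j,i+1}\,\psi_i^2+O(|\boldsymbol\psi|^4). \tag{3}
$$

### C. Expansion of the Hamiltonian

At $\boldsymbol l=\boldsymbol l_*$, choose analytic vectors $\boldsymbol e_j(\boldsymbol\psi)$ with $\mathbf K\boldsymbol e_j=\omega_j^2\mathbf B\boldsymbol e_j$ and $\boldsymbol e_j^{\rm T}\mathbf B\boldsymbol e_j=1/\omega_j$. They are $\mathbf B$-orthogonal to each other and to the angular directions, which form ${\rm Ker}\,\mathbf K$. We introduce local coordinates by

$$
\boldsymbol y=(\boldsymbol l_*,\boldsymbol\phi_*+\boldsymbol\psi,\psi_n)+\epsilon\sum_ju_j\boldsymbol e_j(\boldsymbol\psi). \tag{4}
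$$

From here on, $\boldsymbol\psi$ differs from the actual deviation of the bending angles by $O(\epsilon)$.

At $\boldsymbol u=\boldsymbol0$, the mass matrix in the coordinates $(\epsilon\boldsymbol u,\boldsymbol\psi,\psi_n)$ is ${\rm diag}(1/\omega_j)\oplus\mathbf B_{\phi\phi}$. The spring energy is $\frac12\epsilon^2\sum_j\omega_ju_j^2+O(\epsilon^3)$. Let $\epsilon\boldsymbol\eta$ and $\epsilon\boldsymbol p$ be the momenta conjugate to $\epsilon\boldsymbol u$ and $(\boldsymbol\psi,\psi_n)$. The Hamiltonian divided by $\epsilon^2$ is then a convergent series $h=\sum_{\ell\ge0}\epsilon^\ell h_\ell$, with

$$
h_0=\frac12\boldsymbol p^{\rm T}\mathbf B_{\phi\phi}^{-1}\boldsymbol p+U(\boldsymbol\psi)+\sum_jI_j\omega_j(\boldsymbol\psi),\qquad I_j=\frac{u_j^2+\eta_j^2}{2}. \tag{5}
$$

Each $h_\ell$ is a polynomial of degree at most $\ell+2$ in $(\boldsymbol u,\boldsymbol\eta,\boldsymbol p)$, with coefficients analytic in $\boldsymbol\psi$. The exact motion obeys $\dot F=\{F,h\}$, where

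$$
\{F,G\}=F_{\boldsymbol u}\cdot G_{\boldsymbol\eta}-F_{\boldsymbol\eta}\cdot G_{\boldsymbol u}+\epsilon\sum_{i<n}\big(F_{\psi_i}G_{p_i}-F_{p_i}G_{\psi_i}\big). \tag{6}
$$

We collect the slow variables in $\boldsymbol z=(\boldsymbol\psi,\boldsymbol p)$. They include the scaled total angular momentum $p_n$, which need not vanish.

### D. Effective potential

For frozen actions $\boldsymbol I$, Eq. (5) defines the *averaged motion* in the slow time $t_1=\epsilon t$. Its potential $U+\sum_jI_j\omega_j$ is that of Refs. [7–9]. Let $E_j=I_j\omega_{j*}$ be the scaled mode energies. By Eq. (3), the Hessian of this potential at $\boldsymbol\psi=\boldsymbol0$ is

$$
\mathbf H(\boldsymbol I)=U''(\boldsymbol0)+{\rm diag}(\kappa_1,\dots,\kappa_{n-1}),\qquad
\kappa_i=b_i\sum_j\frac{E_j}{\omega_{j*}^2}\,q_{j,i}q_{j,i+1}. \tag{7}
$$

The vibration thus gives each joint its own stiffness $\kappa_i$.

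## IV. DYNAMICALLY INDUCED STABILITY

### A. Stability criterion

We first relate $\mathbf H$ to the matrix $D\boldsymbol G$ whose eigenvalues are classified in Ref. [3]. Differentiating $\mathbf K\boldsymbol e_j=\lambda_j\mathbf B\boldsymbol e_j$ with respect to an angle gives

$$
\lambda_j\frac{\boldsymbol e_j^{\rm T}(\partial\mathbf B)\boldsymbol e_j}{\boldsymbol e_j^{\rm T}\mathbf K\boldsymbol e_j}=-\partial\ln\lambda_j .
$$

For mode energy ratios $\nu_j$ and total energy $\epsilon^2E$, the vector field in Eqs. (48) and (50) of Ref. [3] is therefore

$$
\boldsymbol G=\mathbf B_{\phi\phi}^{-1}\Big[\nabla U+(E-U)\sum_j\nu_j\nabla\ln\omega_j\Big].
$$

Set $E_j=\nu_j(E-U(\boldsymbol0))$, and let $\mathbf A$ be the leading block of size $n-1$ of $\mathbf B_{\phi\phi}^{-1}$. Apart from the rotational zero, $D\boldsymbol G$ has the eigenvalues of $\mathbf{AH}$. By Sylvester's law of inertia, the numbers of stable, zero, and unstable eigenvalues equal the numbers of positive, zero, and negative eigenvalues of $\mathbf H$.

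In the rest of this section $U=0$, so we only need the signs of the $\kappa_i$.

### B. Mode selectivity

**Result 1.** *Let $N$, the masses, and the springs be arbitrary. Excite mode $j$ alone, and let $d_j$ be the number of zero components of $\boldsymbol q_j$. At every one-dimensional conformation, the numbers of stable, zero, and unstable eigenvalues are*

$$
(\mathrm S,\mathrm Z,\mathrm U)=(N-1-j-d_j,\ \ 2d_j,\ \ j-1-d_j). \tag{8}
$$

*For the uniform chain, $d_j=\gcd(j,N)-1$.*

*Proof.* The sign of $\kappa_i$ is that of $q_{j,i}q_{j,i+1}$. Each zero component makes two of these products vanish and accounts for one of the $j-1$ sign changes. Each remaining sign change makes one product negative. This gives Eq. (8). For the uniform chain,

$$
q_{j,i}=\sqrt{2/N}\,\sin i\theta_j,\qquad \omega_{j*}=2\sqrt{k/m}\,\sin(\theta_j/2),\qquad \theta_j=j\pi/N, \tag{9}
$$

and $q_{j,i}=0$ exactly when $N$ divides $ij$. ∎

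Equation (8) reproduces the stability symbols in Table I of Ref. [3]. The monotonic growth of $\mathrm U$ seen there does not persist: for $N=8$, mode 3 has two unstable directions and mode 4 has none.

### C. Mixed modes

For any chain, *all $\kappa_i$ are positive whenever $E_j/\omega_{j*}^2$ decreases strictly with $j$.* Equipartition is an example. To see this, put $S_r=\sum_{j\le r}q_{j,i}q_{j,i+1}$. The sum $\lambda_1+\dots+\lambda_r$ is even in $b_i$, and it is concave by Ky Fan's minimum principle [15]. Its derivative $-2S_r$ is therefore nonpositive. Since $S_1>0$ and $S_n=0$, summation by parts in Eq. (7) proves the claim.

For the uniform chain, Eqs. (7) and (9) give

$$
\kappa_i=\frac1{2N}\sum_ja_{ij}E_j,\qquad a_{ij}=\frac{\sin^2[(2i+1)\theta_j/2]}{\sin^2(\theta_j/2)}-1. \tag{10}
$$

Let $p_{\rm s}(N)$ be the probability that all $\kappa_i$ are positive when the energy ratios are uniformly distributed on the simplex. Equation (10) yields $p_{\rm s}(3)=3/4$ and $p_{\rm s}(4)=(2+\sqrt2)/4$, in agreement with Ref. [3]. In long chains the probability tends to one, at a rate that depends on parity.

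**Result 2.** *Put $\varrho_N=1/2$ for even $N$ and $\varrho_N=16/27$ for odd $N$. There is an absolute constant $c>0$ such that*

$$
c\,e^{-\sqrt N}\varrho_N^{N/2}\le1-p_{\rm s}(N)\le2(N-2)\,\varrho_N^{N/2}. \tag{11}
$$

See Appendix A for the proof.

## V. LIFETIME IN THE EXACT DYNAMICS

From now on, $c$ and $C$ denote positive constants that may depend on the chain and on a reference action $\boldsymbol I^0$. They never depend on $\epsilon$, or on the parameters $\delta$ and $M$ introduced below.

### A. Confinement

Resonances allow the modes to exchange action. Let $\mathcal R$ be the real span of all $\boldsymbol\gamma\in\mathbb Z^n$ with $\boldsymbol\gamma\cdot\boldsymbol\omega_*=0$. The actions accessible from $\boldsymbol I^0$ through such exchanges lie in the polytope

$$
\mathcal P(\boldsymbol I^0)=(\boldsymbol I^0+\mathcal R)\cap[0,\infty)^n.
$$

Let $\Omega_M$ be the maximum of $1$ and of $|\boldsymbol\gamma\cdot\boldsymbol\omega_*|^{-1}$ over the nonresonant integer vectors with $|\boldsymbol\gamma|_1\le M+2$.

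**Result 3.** *Suppose that $\mathbf H$ is positive definite on $\mathcal P(\boldsymbol I^0)$. Let $M\ge1$ be an integer, and let $\epsilon^{1/3}\le\delta\le c(M\Omega_M)^{-2}$. Every exact solution with $|\boldsymbol z(0)|\le\delta$ and $|\boldsymbol I(0)-\boldsymbol I^0|\le c$ satisfies*

$$
|\boldsymbol z(t)|\le C\delta\qquad\text{for}\quad|t|\le(\delta/\epsilon)^M. \tag{12}
$$

The proof uses the following lemma, proved in Appendix B.

**Lemma.** *Fix $R\ge1$. There are small constants $c_0,c_1>0$ with the following property. Put*

$$
\rho=\frac{c_0}{M\Omega_M},\qquad\epsilon_1=c_1\rho^2, \tag{13}
$$

*and let $\epsilon\le\epsilon_1$. As long as a solution satisfies $I_j<R^2$ for all $j$ and $|\boldsymbol z|<\rho$, every unit vector $\boldsymbol a\perp\mathcal R$ obeys*

$$
|\boldsymbol a\cdot(\boldsymbol I(t)-\boldsymbol I(0))|\le C\frac{\epsilon}{\epsilon_1}\Big[1+|t|\Big(\frac\epsilon{\epsilon_1}\Big)^M\Big]. \tag{14}
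$$

*Proof of Result 3.* Consider the sets

$$
\mathcal P_d=\{\boldsymbol I\in[0,\infty)^n:\ {\rm dist}(\boldsymbol I-\boldsymbol I^0,\mathcal R)\le d\}.
$$

They are compact, because $\boldsymbol\omega_*$ is orthogonal to $\mathcal R$ and has positive components. They decrease to $\mathcal P(\boldsymbol I^0)$ as $d\to0$. Fix $d>0$ so that $\mathbf H$ is positive definite on $\mathcal P_d$, and fix $R$ so that $I_j<R^2$ there. For $\boldsymbol I\in\mathcal P_d$ and small $\boldsymbol z$, the function $W=h_0-\boldsymbol\omega_*\cdot\boldsymbol I-U(\boldsymbol0)$ satisfies

$$
C^{-1}|\boldsymbol z|^2\le W\le C|\boldsymbol z|^2.
$$

Follow the solution while $\boldsymbol I\in\mathcal P_d$, $|\boldsymbol z|<\rho$, and $|t|\le(\delta/\epsilon)^M$. For small $c$ we have $\delta\le\epsilon_1$, so $\epsilon/\epsilon_1\le\epsilon/\delta\le\delta^2$. The lemma gives

$$
{\rm dist}(\boldsymbol I(t)-\boldsymbol I(0),\mathcal R)\le C\delta^2.
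$$

In particular, $\boldsymbol\omega_*\cdot\boldsymbol I$ changes by at most $C\delta^2$. Conservation of $h=h_0+O(\epsilon)$ then gives $W(t)\le C\delta^2$, and hence $|\boldsymbol z(t)|\le C\delta$. For small $c$ these bounds imply $\boldsymbol I\in\mathcal P_{d/2}$ and $|\boldsymbol z|<\rho/2$. The solution therefore cannot leave the region within the stated time. ∎

### B. Escape

Call mode $j$ excited if $I_j^0>0$. For the converse we need one condition.

- *(NR)* In any relation $\omega_{a*}=\omega_{b*}+\omega_{c*}$, at most one of the indices $a,b,c$, counted with repetition, belongs to an excited mode.

For a pure mode $j$, this says only that $2\omega_{j*}$ is not an eigenfrequency.

**Result 4.** *Assume (NR). Suppose either that $\mathbf H(\boldsymbol I^0)$ has a negative eigenvalue, or that $U=0$ and $\boldsymbol I^0$ is a pure mode $j\ge2$. Then there is $r>0$ with the following property. For every $\delta>0$ there is $T$ such that, for all sufficiently small $\epsilon$, some exact solution with $\boldsymbol I(0)=\boldsymbol I^0$ and $|\boldsymbol z(0)|\le\delta$ reaches $|\boldsymbol\psi|\ge r$ by the time $T/\epsilon$.*

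See Appendix C for the proof. The statement includes the higher modes with $\mathrm U=0$ in Eq. (8), which linear theory classifies as neutrally stable.

### C. Final result

**Result 5.** *Let $N\ge3$ be arbitrary. Consider either (i) a uniform chain, or (ii) a chain with arbitrary masses and with spring constants outside a set of Lebesgue measure zero. The following statements hold for the exact dynamics near every one-dimensional conformation.*

*(a) Let $U=0$ and $\boldsymbol I^0=(I_1^0,0,\dots,0)$ with $I_1^0>0$. If $\epsilon^{1/3}\le\delta\le c$, $|\boldsymbol z(0)|\le\delta$, and $|\boldsymbol I(0)-\boldsymbol I^0|\le c$, then*

$$
|\boldsymbol z(t)|\le C\delta\qquad\text{for}\quad|t|\le\exp\!\big[c\,\delta^{-1/(2N)}\ln(1/\epsilon)\big]. \tag{15}
$$

*(b) Let $U=0$. Every pure mode $j\ge2$ allows escape in the sense of Result 4.*

*(c) For general $U$, put $\mathbf D={\rm diag}(b_iq_{1,i}q_{1,i+1}/\omega_{1*}^2)$, and let $E_{\rm c}$ be the largest eigenvalue of $-\mathbf D^{-1/2}U''(\boldsymbol0)\mathbf D^{-1/2}$. The lowest mode with energy $E_1>0$ gives Eq. (15) if $E_1>E_{\rm c}$, and allows escape if $E_1<E_{\rm c}$.*

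*(d) In case (ii), any mixed mode gives Eq. (15) if $\mathbf H(\boldsymbol I^0)$ is positive definite, and allows escape if $\mathbf H(\boldsymbol I^0)$ has a negative eigenvalue.*

*Proof.* Appendix D establishes three facts in both cases:

1. $\Omega_M\le CM^{N-1}$.
2. $\mathcal P(\boldsymbol I^0)=\{\boldsymbol I^0\}$ when only the lowest mode is excited.
3. No eigenfrequency is twice another.

In case (ii) it shows moreover that $\mathcal R=\{\boldsymbol0\}$.

By fact 1 we may take $M=\lfloor c\,\delta^{-1/(2N)}\rfloor$ in Result 3. Since $\delta/\epsilon\ge\epsilon^{-2/3}$, Eq. (12) then gives Eq. (15). For the lowest mode, $\mathbf H=U''(\boldsymbol0)+E_1\mathbf D$ with $\mathbf D$ positive definite. Fact 2 thus yields (a) and the first half of (c). Fact 3 and Result 4 yield (b) and the second half of (c). Statement (d) follows from Results 3 and 4 with $\mathcal R=\{\boldsymbol0\}$. ∎

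With $\delta=\epsilon^{1/3}$, the bending angles stay within $O(\epsilon^{1/3})$ of the conformation for a time of at least $\exp(c\,\epsilon^{-1/(6N)})$. With a fixed small $\delta$, the lifetime exceeds a power of $1/\epsilon$ whose exponent diverges as $\delta\to0$.

Fact 2 is the essential point for the uniform chain. The lowest mode does take part in resonances: for $N=6$, $\omega_{1*}+\omega_{3*}=\omega_{5*}$. However, no combination of resonances, of any order, can move its action into higher modes that are initially empty.

## VI. SUMMARY

Spring vibration gives each joint of a chain an explicit stiffness, Eq. (7). Its sign determines the linear stability of all one-dimensional conformations for any $N$, and it is positive at every joint of a long uniform chain for all but an exponentially small fraction of mixed modes. In the exact dynamics, the lowest mode is the only pure mode that maintains the conformation, and it does so for an exponentially long time. This proves both the selection rule and the long lifetime proposed in Ref. [3].

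The results have the following limits. The constants in Sec. V depend on $N$, and we do not claim that the exponent $1/(2N)$ is optimal or that confinement lasts forever. Result 2 concerns the linear criterion. Exceptional nonuniform chains, and mixed modes of resonant uniform chains, are covered in the exact dynamics only when they meet the hypotheses of Result 3 or Result 4.

## APPENDIX A: PROBABILITY OF STABILIZATION BY MIXED MODES

Write $\nu_j=X_j/\sum_rX_r$, with independent exponential variables $X_j$ of mean one. Joint $i$ fails when $Y_i=\sum_ja_{ij}X_j\le0$. Since $a_{ij}\ge-1$, Markov's inequality gives

$$
\Pr(Y_i\le0)\le\frac1{\Pi_i(s)},\qquad\Pi_i(s)=\prod_{j=1}^{N-1}(1+sa_{ij}),\qquad0<s<1.
$$

We show that each joint fails with probability at most $2\varrho_N^{N/2}$. The upper bound in Eq. (11) then follows by summing over the joints. We may omit $N=5$, where that bound exceeds one.

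Let $\{\alpha,\beta\}=\{i,i+1\}$. Then

$$
1+\frac{a_{ij}}2=\frac{1-\cos\alpha\theta_j\cos\beta\theta_j}{1-\cos\theta_j}.
$$

Pairing $j$ with $N-j$ and using $\prod_{j=1}^{N-1}\sin(j\pi/N)=N2^{1-N}$, we obtain

$$
\Pi_i(1/2)=\frac{2^{N-1}}N\sqrt Q,\qquad Q=\prod_{j=1}^{N-1}\big(1-\cos^2\alpha\theta_j\cos^2\beta\theta_j\big). \tag{16}
$$

We estimate the factors by Bernoulli's inequality,

$$
1-xy\ge(1-y)^x\qquad(0\le x\le1,\ 0\le y<1). \tag{17}
$$

### 1. One of $i$ and $i+1$ shares a factor with $N$

This case includes all joints for even $N$. Choose $\beta$ with $g=\gcd(\beta,N)\ge2$, and put $d=N/g\ge2$. Split the indices $j$ into classes modulo $d$.

On a nonzero class, $\sin^2\beta\theta_j$ is constant, and $\cos^2\alpha\theta_j$ sums to $g/2$ because $\gcd(\alpha,g)=1$. By Eq. (17), the nonzero classes together contribute at least $(d\,2^{1-d})^g$ to $Q$. The zero class contributes $\prod_{r=1}^{g-1}\sin^2(\pi\alpha r/g)=g^24^{1-g}$. Hence

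$$
Q\ge4g^22^{-N}(d/2)^g\ge N^22^{-N},\qquad\Pi_i(1/2)\ge2^{N/2-1}.
$$

### 2. Both are coprime to $N$, and $2i+1\ne N$

Here $N\ge7$ is odd. Let $\mu$ and $\mu'$ be the residues of $\alpha/\beta$ and $\beta/\alpha$ modulo $N$ with least absolute value. If both had modulus at most 2, then $\mu\mu'\equiv1$ would force $\mu=\mu'=\pm1$, which is excluded. We may thus assume $3\le|\mu|<N/2$. The sign of $\mu$ plays no role below, and we take it positive.

Equation (17) and a permutation of the indices give

$$
\ln Q\ge\sum_{j=1}^{N-1}\cos^2\mu\theta_j\,\ln\sin^2\theta_j.
$$

Put $L_j=\ln(4\sin^2\theta_j)$. We have $\sum_jL_j=2\ln N$ and $\sum_j\cos^2\mu\theta_j=N/2-1$. Multiply the series $\ln|1-xe^{2\mathrm i\theta_j}|^2=-2\sum_{r\ge1}x^r\cos(2r\theta_j)/r$ by $\sin^2\mu\theta_j$, sum over $j$, and let $x\uparrow1$. This gives

$$
\sum_jL_j\sin^2\mu\theta_j=\frac N{2\mu}+\sum_{r\ge1}\frac{(\mu/N)^2}{r[r^2-(\mu/N)^2]}\le\frac N6+\frac12.
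$$

Therefore $\ln Q\ge2\ln N-(N-2)\ln2-N/6-1/2$, and Eq. (16) yields

$$
1/\Pi_i(1/2)\le e^{1/4}(e^{1/6}/2)^{N/2}.
$$

This suffices, because $e^{1/6}<32/27$.

### 3. The middle joint and the lower bound

Comparing zeros and constant terms gives

$$
\prod_{j<N,\ j\ {\rm odd}}\big[1+x^2\cot^2(\theta_j/2)\big]=\tfrac12\big[(1+x)^N+(1-x)^N\big].
$$

For odd $N$ and $2i+1=N$, the coefficient $a_{ij}$ is $-1$ for even $j$ and $\cot^2(\theta_j/2)$ for odd $j$. Thus

$$
\Pi_i(s)=\tfrac12(1-s)^{(N-1)/2}\big[(1+\sqrt s)^N+(1-\sqrt s)^N\big].
$$

At $s_*=1/4$ this equals $3^{-1/2}(1+3^{-N})(27/16)^{N/2}$, which completes the upper bound.

For even $N$ and $i=N/2$, the coefficient is $0$ for even $j$ and $\cot^2(\theta_j/2)-1$ for odd $j$. Thus

$$
\Pi_i(s)=\tfrac12\big[(\sqrt{1-s}+\sqrt s)^N+(\sqrt{1-s}-\sqrt s)^N\big],
$$

which equals $2^{N/2-1}$ at $s_*=1/2$.

In both cases $(\ln\Pi_i)'(s_*)=O(1)$. Reweight the probability by the density $\Pi_i(s_*)e^{-s_*Y_i}$. Then $Y_i$ becomes a sum of independent unit exponentials with the bounded coefficients $a_{ij}/(1+s_*a_{ij})$. Its mean is $(\ln\Pi_i)'(s_*)$, and its variance is of order $N$. By Lyapunov's central limit theorem, the event $-\sqrt N\le Y_i\le0$ has reweighted probability bounded away from zero. Undoing the reweighting gives $\Pr(Y_i\le0)\ge ce^{-\sqrt N}/\Pi_i(s_*)$, which is the lower bound.

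## APPENDIX B: ALMOST CONSERVED ACTIONS

We prove the lemma by Lie series, in the manner of Ref. [12], keeping the dependence of the divisors on $\boldsymbol\psi$.

### 1. Norms

Put $w_j=(u_j+\mathrm i\eta_j)/\sqrt2$. For a monomial $X=\boldsymbol w^{\boldsymbol\alpha}\bar{\boldsymbol w}^{\boldsymbol\beta}$ with $\boldsymbol\gamma=\boldsymbol\alpha-\boldsymbol\beta$,

$$
\{X,\boldsymbol a\cdot\boldsymbol I\}=-\mathrm i(\boldsymbol\gamma\cdot\boldsymbol a)X.
$$

We call the monomial resonant if $\boldsymbol\gamma\cdot\boldsymbol\omega_*=0$.

Consider power series in $\epsilon$ whose coefficient of $\epsilon^\ell$ has degree at most $\ell+2$ in $\boldsymbol x=(\boldsymbol w,\bar{\boldsymbol w},\boldsymbol p)$. This class contains $h$ and is closed under the bracket (6). For $F=\sum F_{\ell,\boldsymbol\nu}(\boldsymbol\psi)\epsilon^\ell\boldsymbol x^{\boldsymbol\nu}$ and $1\le s\le3$, define

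$$
\|F\|_s=\sum_{\ell,\boldsymbol\nu}\epsilon_1^\ell(sR)^{|\boldsymbol\nu|}\sup_{|\psi_i|<s\rho}|F_{\ell,\boldsymbol\nu}|,
$$

where $\boldsymbol\psi$ is complex. This norm is submultiplicative. For small $c_0$ and $c_1$, analyticity gives $\|h-h_0\|_3\le C\epsilon_1$, and $h_0$ and its first derivatives have norms at most $C$.

Since $\epsilon_1\le\rho$ and $R\ge1$, Cauchy's estimate shows that each $\partial_{x_j}$ and each $\epsilon\partial_{\psi_i}$ costs at most a factor $1/\sigma$ when $s$ decreases by $\sigma$. For $\mathcal L=\{\,\cdot\,,\chi\}$ it follows that

$$
\frac1{r!}\|\mathcal L^rF\|_{s-\sigma}\le\big(C\sigma^{-2}\|\chi\|_s\big)^r\|F\|_s. \tag{18}
$$

To obtain this, spend $\sigma/2$ on the derivatives of $\chi$, spend $\sigma/(2r)$ on each application of $\mathcal L$, and use $r^r\le e^rr!$.

### 2. Normalization

Put $\sigma=1/(2M)$, $s_\ell=3-2(\ell-1)\sigma$, and $h^{(1)}=h$. For $\ell\le M$, suppose that $h^{(\ell)}$ has leading term $h_0$ and contains only resonant monomials below order $\epsilon^\ell$. Let $F$ be its term of order $\epsilon^\ell$, with resonant part $[F]$. Write $f_\ell=\|F\|_{s_\ell}$, and let $\tau_\ell$ be the $s_\ell$-norm of the sum of its terms of order at least $\ell$.

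We prove by induction that

$$
\tau_\ell+\frac12\sum_{r<\ell}f_r\le\tau_1\le C\epsilon_1. \tag{19}
$$

The terms of orders $1,\dots,\ell-1$ are the earlier resonant parts. Hence Eq. (19) implies $\|h^{(\ell)}-h_0\|_{s_\ell}\le2\tau_1$.

A nonresonant monomial of $F$ has $|\boldsymbol\gamma|_1\le M+2$. For small $c_0$, throughout the complex domain,

$$
|\boldsymbol\gamma\cdot\boldsymbol\omega(\boldsymbol\psi)|\ge\Omega_M^{-1}-C(M+2)\rho\ge(2\Omega_M)^{-1}.
$$

Define $\chi_\ell$ by multiplying each nonresonant term of $F$ by $\mathrm i/(\boldsymbol\gamma\cdot\boldsymbol\omega(\boldsymbol\psi))$ and dropping the resonant terms. Then $\|\chi_\ell\|_{s_\ell}\le2\Omega_Mf_\ell$, and $\mathcal L_\ell=\{\,\cdot\,,\chi_\ell\}$ satisfies

$$
\mathcal L_\ell h_0=[F]-F+Y,\qquad\|Y\|_{s_\ell-\sigma}\le C\epsilon_1\frac{M\Omega_M}{\rho}f_\ell.
$$

Here $Y$ is the contribution of the slow part of the bracket. The ratio in Eq. (18) is at most $\mu_\ell=CM^2\Omega_Mf_\ell$. By Eqs. (13) and (19), $\sum_{r\le\ell}\mu_r\le1/2$ for small $c_1$.

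Set $h^{(\ell+1)}=e^{\mathcal L_\ell}h^{(\ell)}$. This equals $h^{(\ell)}-F+[F]+Q$, where

$$
Q=Y+\sum_{r\ge2}\frac{\mathcal L_\ell^{r-1}}{r!}(\mathcal L_\ell h_0)+(e^{\mathcal L_\ell}-1)(h^{(\ell)}-h_0).
$$

Every term of $Q$ has order at least $\ell+1$. Equation (18) gives

$$
\|Q\|_{s_{\ell+1}}\le2\|Y\|_{s_\ell-\sigma}+2\mu_\ell(f_\ell+2\tau_1)\le C\epsilon_1\Big(\frac{M\Omega_M}\rho+M^2\Omega_M\Big)f_\ell\le\frac{f_\ell}2.
$$

By Eq. (13), the last step holds for a small $c_1$ independent of $M$. Thus $\tau_{\ell+1}\le\tau_\ell-f_\ell/2$, which closes the induction.

### 3. Approximate integrals

For a unit vector $\boldsymbol a\perp\mathcal R$, put

$$
\Phi=e^{-\mathcal L_1}\cdots e^{-\mathcal L_M}(\boldsymbol a\cdot\boldsymbol I).
$$

Each exponential preserves the bracket of formal series, and $\boldsymbol a\cdot\boldsymbol I$ commutes with all resonant terms. Hence $\{\Phi,h\}$ starts at order $\epsilon^{M+1}$, while $\Phi-\boldsymbol a\cdot\boldsymbol I$ starts at order $\epsilon$.

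Applying Eq. (18) $M$ times gives

$$
\|\Phi\|_{3/2}\le\prod_\ell(1-\mu_\ell)^{-1}\,\|\boldsymbol a\cdot\boldsymbol I\|_2\le C.
$$

Cauchy's estimate then gives $\|\{\Phi,h\}\|_1\le C$. In the region of the lemma we conclude that

$$
|\Phi-\boldsymbol a\cdot\boldsymbol I|\le C\epsilon/\epsilon_1,\qquad|\dot\Phi|\le C(\epsilon/\epsilon_1)^{M+1}.
$$

Integration in time proves Eq. (14).

## APPENDIX C: ESCAPE FROM A CONFORMATION

### 1. Comparison with the averaged motion

This step is a variant of the classical averaging argument [8,9] that permits the resonances allowed by (NR). We work with bounded $\boldsymbol I$ and in a small fixed neighborhood of $\boldsymbol z=\boldsymbol0$.

We have $\dot I_j=\epsilon\{I_j,h_1\}+O(\epsilon^2)$. The bracket is a finite sum of terms $X=f(\boldsymbol z)\boldsymbol w^{\boldsymbol\alpha}\bar{\boldsymbol w}^{\boldsymbol\beta}$ with $\boldsymbol\gamma\ne\boldsymbol0$ and $|\boldsymbol\alpha|+|\boldsymbol\beta|\le3$. A nonresonant term satisfies

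$$
X=\frac{d}{dt}\Big[\frac{\mathrm iX}{\boldsymbol\gamma\cdot\boldsymbol\omega(\boldsymbol\psi)}\Big]+O(\epsilon).
$$

The frequencies are positive and distinct, so a resonant term comes from a relation $\omega_{a*}=\omega_{b*}+\omega_{c*}$. By (NR) it contains at least two factors of unexcited modes, and so $|X|\le C|\boldsymbol I-\boldsymbol I^0|$. For $\boldsymbol I(0)=\boldsymbol I^0$ we obtain

$$
|\boldsymbol I(t)-\boldsymbol I^0|\le C\epsilon(1+\epsilon t)+C\epsilon\int_0^t|\boldsymbol I-\boldsymbol I^0|\,dt'.
$$

For fixed $T$, Gronwall's inequality gives $\boldsymbol I=\boldsymbol I^0+O(\epsilon)$ up to the time $T/\epsilon$. The equations for $d\boldsymbol z/dt_1$ then differ from the averaged equations by $O(\epsilon)$. A second use of Gronwall's inequality shows that the exact solution follows, within $O(\epsilon)$, any averaged orbit segment lying inside the neighborhood.

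It remains to find averaged orbits that start arbitrarily near $\boldsymbol z=\boldsymbol0$ and reach a fixed nonzero value of $|\boldsymbol\psi|$. We set $p_n=0$.

### 2. A negative eigenvalue

If $\mathbf H$ has a negative eigenvalue, so does $\mathbf{AH}$. The averaged equilibrium then has a nontrivial local unstable manifold. A nonconstant orbit on it tends to the equilibrium backward in time, and $\boldsymbol\psi$ is not identically zero along it. This orbit supplies the required segments.

### 3. A neutral higher mode

Let $U=0$ and $j\ge2$, and suppose that no $\kappa_i$ is negative. By Eq. (8), $\boldsymbol q_j$ has $j-1\ge1$ zeros. Let $Z$ be the set of joints adjacent to the corresponding springs, and let $S$ be the set of the other joints.

Keep $\boldsymbol\psi_S=\boldsymbol0$ and vary $\boldsymbol\psi_Z$ slightly. In the eigenvalue equation for $\boldsymbol q_j$, only the rows with $q_{j,a}=0$ are affected. They read

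$$
b_{a-1}\cos\psi_{a-1}\,q_{j,a-1}+b_a\cos\psi_a\,q_{j,a+1}=0.
$$

They can be restored by successively rescaling the blocks of $\boldsymbol q_j$ between its zeros. Thus $\omega_j$ does not change. Since $\omega_j$ is analytic and even in each angle,

$$
I_j^0\,[\omega_j(\boldsymbol\psi)-\omega_{j*}]=\sum_{i\in S}g_i(\boldsymbol\psi)\psi_i^2,\qquad g_i(\boldsymbol0)=\kappa_i/2>0,
$$

with analytic functions $g_i$.

Start from $\boldsymbol\psi=\boldsymbol0$ with $p_i=\delta$ for one $i\in Z$ and all other momenta zero. Energy conservation gives $|\boldsymbol p|+|\boldsymbol\psi_S|\le C\delta$. Hence $|d\boldsymbol\psi/dt_1|\le C\delta$ and $|dp_i/dt_1|\le C\delta^2$. Integrating $p_i=[\mathbf A(\boldsymbol\psi)^{-1}d\boldsymbol\psi/dt_1]_i$ up to $t_1=\xi/\delta$ gives

$$
[\mathbf A(\boldsymbol0)^{-1}\boldsymbol\psi]_i=\xi+O(\xi^2),
$$

uniformly in $\delta$. For a small fixed $\xi$ we obtain $|\boldsymbol\psi|\ge c\xi$, however small $\delta$ is. This completes the proof of Result 4.

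## APPENDIX D: ARITHMETIC OF THE EIGENFREQUENCIES

### 1. The uniform chain

Choose units with $k/m=1$, and put $\vartheta=\pi/(2N)$. The frequencies $\omega_{j*}=2\cos[(N-j)\vartheta]$ are algebraic integers in the field $\mathbb Q(\cos\vartheta)$, whose degree is at most $N$. Cyclotomic arguments have been used before to study resonances of the Fermi-Pasta-Ulam chain [16].

*Fact 1.* All conjugates of $\boldsymbol\gamma\cdot\boldsymbol\omega_*$ have modulus at most $2|\boldsymbol\gamma|_1$. If $\boldsymbol\gamma\cdot\boldsymbol\omega_*\ne0$, their product is a nonzero integer. Hence $|\boldsymbol\gamma\cdot\boldsymbol\omega_*|\ge(2|\boldsymbol\gamma|_1)^{-(N-1)}$, which is Liouville's estimate.

*Fact 2.* For $N=3$ the frequency ratio is $\sqrt3$, so $\mathcal R=\{\boldsymbol0\}$. For $N\ge4$ we construct a vector $\boldsymbol\beta$ with

$$
\boldsymbol\beta\perp\mathcal R,\qquad\beta_1=0,\qquad\beta_j>0\quad(j\ge2). \tag{20}
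$$

The use of a sign-definite formal integral follows Moser [17]. The comparison of a sine ratio with its Galois conjugates is familiar from Frobenius-Perron dimensions [18].

Take $a=N-1$ for even $N$ and $a=N-2$ for odd $N$. Then $1<a<N$ and $\gcd(a,4N)=1$, so $e^{\mathrm i\vartheta}\mapsto e^{\mathrm ia\vartheta}$ defines a field automorphism. Put

$$
F_j(x)=\frac{\sin jx}{\sin x}=\sum_{r=0}^{j-1}\cos[(j-1-2r)x],\qquad\beta_j=F_j(\vartheta)-F_j(a\vartheta).
$$

An integer resonance reads $\sum_j\gamma_jF_j(\vartheta)=0$. The automorphism turns it into $\sum_j\gamma_jF_j(a\vartheta)=0$. Thus $\boldsymbol\beta\perp\mathcal R$, and clearly $\beta_1=0$.

For $j\ge2$, the cosine sum decreases strictly on $[0,\pi/j]$. This gives $\beta_j>0$ when $a\vartheta\le\pi/j$. When $\pi/j<a\vartheta<\pi/2$, we use $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$ to find

$$
F_j(a\vartheta)\le\frac{\pi}{2a\vartheta}<\frac j2<\frac{2j}\pi\le F_j(\vartheta).
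$$

This proves Eq. (20).

Now let only the lowest mode be excited in $\boldsymbol I^0$, and let $\boldsymbol I\in\mathcal P(\boldsymbol I^0)$. Then $\boldsymbol\beta\cdot\boldsymbol I=\boldsymbol\beta\cdot\boldsymbol I^0=0$, so $I_j=0$ for $j\ge2$. The equality $\boldsymbol\omega_*\cdot\boldsymbol I=\boldsymbol\omega_*\cdot\boldsymbol I^0$ then gives $\boldsymbol I=\boldsymbol I^0$.

*Fact 3.* The $\lambda_j$ are the eigenvalues of the integer matrix $\mathbf J$. They and all their conjugates therefore lie in $(0,4)$. If $4\lambda_j$ were also an eigenvalue, all conjugates of $\lambda_j$ would lie in $(0,1)$. Their product would be an integer in $(0,1)$, which is impossible.

### 2. Arbitrary masses

Fix the masses. The map $\boldsymbol k\mapsto\boldsymbol\omega_*$ is analytic on $(0,\infty)^n$, and $\partial\lambda_j/\partial k_i=\lambda_jq_{j,i}^2/k_i$. Its Jacobian therefore vanishes exactly when $\det(q_{j,i}^2)=0$.

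Take $k_i=x^i$ with $x\to\infty$. By the min-max principle, $\lambda_j/k_j$ lies between the extreme eigenvalues of $[\mathbf B^{-1}]_{ll}$. Also,

$$
\lambda_j=\boldsymbol q_j^{\rm T}\mathbf J\boldsymbol q_j\ge c\sum_ik_iq_{j,i}^2,\qquad
\lambda_j^{-1}=\boldsymbol q_j^{\rm T}\mathbf J^{-1}\boldsymbol q_j\ge c\sum_i\frac{q_{j,i}^2}{k_i},
$$

with $c$ depending only on the masses. Hence $q_{j,i}^2\le Cx^{-|i-j|}$, and the matrix $(q_{j,i}^2)$ tends to the identity. The Jacobian is thus not identically zero. By analyticity, the map is a local diffeomorphism outside a null set, and preimages of null sets are null.

By the Borel-Cantelli lemma, almost every $\boldsymbol\omega\in\mathbb R^n$ satisfies $|\boldsymbol\gamma\cdot\boldsymbol\omega|\ge c(\boldsymbol\omega)|\boldsymbol\gamma|_1^{-n}$ for all nonzero integer vectors $\boldsymbol\gamma$. The same bound therefore holds for almost all spring constants. It gives $\mathcal R=\{\boldsymbol0\}$ and facts 1–3.
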